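\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\E{{\mathbb E}}\def\Prob{{\mathbb P}}
\def\Sph{{\mathbb S}^{d-1}(\sqrt d)}
\def\Tr{\operatorname{Tr}}\def\Var{\operatorname{Var}}
\def\op{{\rm op}}\def\RF{{\rm RF}}\def\NL{{\rm NL}}\def\sT{{\mathsf T}}
\def\ii{{\mathrm i}}\def\id{{\mathbf I}}\def\ones{{\mathbf 1}}\def\bzero{{\mathbf 0}}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}\def\oP{o_{\Prob}(1)}
\def\ba{{\boldsymbol a}}\def\hba{\hat{\boldsymbol a}}\def\bg{{\boldsymbol g}}
\def\bbm{{\boldsymbol m}}\def\br{{\boldsymbol r}}\def\bv{{\boldsymbol v}}
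\def\bw{{\boldsymbol w}}\def\bx{{\boldsymbol x}}\def\bz{{\boldsymbol z}}
\def\bA{{\boldsymbol A}}\def\bB{{\boldsymbol B}}\def\bG{{\boldsymbol G}}
\def\bO{{\boldsymbol O}}\def\bP{{\boldsymbol P}}\def\bQ{{\boldsymbol Q}}
\def\bU{{\boldsymbol U}}\def\bV{{\boldsymbol V}}\def\bW{{\boldsymbol W}}
\def\bbeta{{\boldsymbol\beta}}\def\btheta{{\boldsymbol\theta}}
\def\bTheta{{\boldsymbol\Theta}}\def\bDelta{{\boldsymbol\Delta}}
\def\cL{{\mathcal L}}
\def\cuB{{\mathscr B}}\def\cuV{{\mathscr V}}\def\cuE{{\mathscr E}}
\def\olambda{\overline\lambda}

\begin{document}

\title{The generalization error of random features regression:\\
A short proof from the normal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ridge regression on random features is a basic solvable model of double descent. Mei and Montanari determined its test error when the number of features $N$, the sample size $n$ and the dimension $d$ diverge proportionally. Their proof computes the log-determinant of a block kernel matrix. Later approaches rely on Gaussian universality, on linear pencils, or on deterministic equivalents for products of resolvents.

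In this paper we give a short proof of their theorem, with the same hypotheses and the same $L^1$ conclusion. We take the inner product of the normal equations with one explicit vector and leave out one sample. This produces a linear equation for the test error, which yields its value and its concentration at once. The only inputs from random matrix theory are the classical Marchenko--Pastur law and the usual norm bound for the weight matrix. The argument also covers deterministic nonlinear targets with bounded fourth moment.
\end{abstract}

\tableofcontents

\section{Introduction}

The test error of a flexible model often peaks where the model first becomes able to interpolate the data, and falls again when more parameters are added \cite{BHMM19}. Mei and Montanari \cite{MM22} computed this `double descent' curve exactly for the random features model of Rahimi and Recht \cite{RR07}. Their formula has become a standard reference point, but its proof is long. The purpose of this paper is to prove it in a few pages.

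The setting is as follows. Covariates $(\bx_i)_{i\le n}$ and weights $(\btheta_j)_{j\le N}$ are independent and uniform on the sphere $\Sph$ of radius $\sqrt d$ in $\R^d$. The responses are $y_i=f_d(\bx_i)+\eps_i$. Each point is mapped to a feature vector
\[
\bz(\bx)=\big(\sigma(\<\btheta_j,\bx\>/\sqrt d)\big)_{j\le N}\in\R^N,\qquad \bz_i=\bz(\bx_i).
\]
The ridge estimator and its test error are
\begin{align}
\hba&=\operatorname*{arg\,min}_{\ba\in\R^N}\Big\{\frac1n\sum_{i=1}^n\big(y_i-\<\ba,\bz_i\>\big)^2+\ell\,\|\ba\|_2^2\Big\},\qquad \ell\equiv\frac{N\lambda}{d},\label{eq:ridge}\\
R_\RF(\lambda)&=\E_\bx\big[\big(f_d(\bx)-\<\hba,\bz(\bx)\>\big)^2\big].\notag
\end{align}
Only the test point $\bx$ is averaged, so $R_\RF(\lambda)$ is a random variable.

\begin{theorem}[Linear target, formulas omitted]\label{thm:intro}
Let $f_d(\bx)=\beta_0+\<\bbeta_{d,1},\bx\>$ with $\|\bbeta_{d,1}\|_2=F_1$. Let the noise be i.i.d.\ and centered, with variance $\tau^2$ and finite fourth moment, and let $\sigma$ satisfy Assumption \ref{ass:act} below. If $N/d\to\psi_1$ and $n/d\to\psi_2$ in $(0,\infty)$, then for every $\lambda>0$ we have $R_\RF(\lambda)\to F_1^2\,\cuB+\tau^2\,\cuV$ in $L^1$, where $\cuB,\cuV$ are the constants of Definition \ref{def:formula}.
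\end{theorem}

This is a special case of Theorem \ref{thm:main}, which allows nonlinear targets and contains the main theorem of \cite{MM22} (Theorem 2 there). No result of that paper is used in the proof. The remaining sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:ideas} explains the ideas, and Section \ref{sec:related} compares them with earlier work.
\item Section \ref{sec:notation} fixes notation, and Section \ref{sec:main} states the theorem.
\item Section \ref{sec:proof} deduces the theorem from two propositions, proved in Sections \ref{sec:samples} and \ref{sec:weights}. Appendix \ref{sec:background} states the classical facts that we use.
\end{itemize}

\section{Ideas and insights: An informal overview}\label{sec:ideas}

\noindent\emph{The test error solves a linear equation.}
Condition on the weights and the target, so that the pairs $(\bz_i,y_i)$ are i.i.d. Put $\bU=\E[\bz\bz^\sT]$, $\bV=\E[y\bz]$ and $\cL(\ba)=\E[(y-\<\ba,\bz\>)^2]$. The normal equations read $\ell\hba=n^{-1}\sum_i(y_i-\<\hba,\bz_i\>)\bz_i$. Pair them with an affine function $\bw(\hba)$ and leave out one sample. On average, the result is
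\[
\big\<\bw(\hba),(\bU+\kappa\id)\hba-\bV\big\>\approx\gamma\,\cL(\hba)
\]
for two scalars $\kappa,\gamma$. The test error appears on the right as the mean square of the left-out residual. We choose $\bw$ so that the left side is exactly $\cL(\hba)-\cL(\ba_\star)$, where $\ba_\star=(\bU+\kappa\id)^{-1}\bV$. Hence $\cL(\hba)\approx\cL(\ba_\star)/(1-\gamma)$.

\medskip
\noindent\emph{The same equation gives concentration.}
The computation is unaffected by a bounded weight that barely changes when one sample is removed. We take as weight the discrepancy $D=(1-\gamma)\cL(\hba)-\cL(\ba_\star)$ itself, clipped to $[-1,1]$. The conclusion $\E D\to0$ then becomes $\E\min(D^2,|D|)\to0$.

\medskip
\noindent\emph{The mean of the features need not be removed.}
Since $\sigma$ is not centered, $\bU$ has an eigenvalue of order $d$. The empirical second moment matrix is large in the same direction, and one inequality expressing this (Lemma \ref{lem:dom}) supplies all the a priori bounds.

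\medskip
\noindent\emph{The structure of the target matters only after the samples are gone.}
The argument above uses nothing about $y$ but its fourth moment. The intercept, the linear part and the nonlinear part are separated only in $\cL(\ba_\star)$, which does not involve the training data.

\section{Related literature}\label{sec:related}

\subsection{Random features and kernels}

The proof in \cite{MM22} expands the risk in spherical harmonics and reduces it to three traces, with a separate analysis of the constant component and of the fluctuations. The traces are derivatives of the log-determinant of a block matrix with five parameters. The log-determinant is found by integrating a Stieltjes transform, first computed for Gaussian vectors and polynomial activations. The ridgeless variance was obtained concurrently in \cite{HMRT22}. The block matrix method was extended to polynomial scalings in \cite{HLM24}, again with a randomized high-degree part of the target.

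Another route first replaces the features by Gaussian ones and then solves the Gaussian model. The replacement is a substantial theorem in itself \cite{HL23}. Linear pencils were applied to related models in \cite{AP20,LP23}, and local laws for such feature matrices were proved in \cite{FMPW26}.

\subsection{Deterministic equivalents for ridge regression}

The work closest to ours conditions on the weights and treats the problem as ridge regression with i.i.d.\ rows. Concentration of quadratic forms is enough to control the resolvent of such a model \cite{BZ08}, and \cite{LLC18} derived it for random features from concentration of measure.

The formula $\cL(\ba_\star)/(1-\gamma)$ is well known; see \cite{DW18,HMRT22,Bac24,CM24} for linear models. Misiakiewicz and Saeed \cite{MS24} proved it for kernels under Hanson--Wright-type hypotheses, and \cite{DLM24} applied such equivalents to the samples and to the weights in turn. Schr\"oder, Dmitriev, Cui and Loureiro \cite{SDCL24} proved it for centered Lipschitz features with bounded covariance and a misspecified target; see \cite{MDH26} for an extension to data augmentation. The proof in \cite{SDCL24} is the most direct earlier one that we know for nonlinear features. It establishes concentration of the resolvent, then an anisotropic Marchenko--Pastur law, and then equivalents for the two-resolvent expressions in the expanded risk. Several of these results allow deterministic targets, and they give rates, which we do not. The hypotheses of \cite{SDCL24} do not cover those of \cite{MM22}, where $\sigma$ has nonzero mean and may grow exponentially.

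\subsection{Technical contribution}

Our contribution is the proof of Proposition \ref{prop:samples}, and in particular the test vector \eqref{eq:w} combined with the clipped weight. We have not found this argument elsewhere. It needs no anisotropic law, no two-resolvent estimate, no concentration inequality for the resolvent or the risk, no comparison with a Gaussian model, and no approximation of $\sigma$.

Several ingredients are borrowed. Combining first-order optimality conditions with leave-one-out is a standard method for M-estimators \cite{EK18,ML19,YLTL26}. Obtaining concentration by inserting a function of the unknown quantity into an identity is the idea of Stein's method as used in \cite{Cha07}. Lemma \ref{lem:lev} is a real-variable form of the argument of \cite{BZ08}, and Lemma \ref{lem:poincare} is a weak form of the concentration used in \cite{LLC18}. The linearization of $\bU$ goes back to \cite{EK10}, although we need it only in Frobenius norm. The multiplicity bound \eqref{eq:zonal} is used in \cite{GMMM21,MM22}, and the rotation of $\bbeta_{d,1}$ is from \cite{MM22}. Differentiation in the ridge parameter is used as in \cite{DW18}.

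\section{Notations}\label{sec:notation}

Limits are taken as $d\to\infty$, and bounds are claimed for all large $d$. The letter $C$ denotes deterministic constants independent of $d$, and $\oP$ denotes a term tending to zero in probability. The symbol $\E$ averages over all randomness. The symbols $\E_\bx$ and $\Var_\bx$ refer to a fresh pair $(\bx,y)$ with everything else fixed, and inside them $\bz=\bz(\bx)$. We write $\<\cdot,\cdot\>_{L^2}$ and $\|\cdot\|_{L^2}$ for the inner product and norm under the uniform probability measure on $\Sph$.

The matrix $\bTheta\in\R^{N\times d}$ has rows $\btheta_j$, and
\[
\bQ=\bTheta\bTheta^\sT/d,\qquad K=\|\bTheta\|_\op/\sqrt d .
\]
We write $T$ for one coordinate of a uniform point of $\Sph$. For each fixed $\btheta\in\Sph$, the variable $\<\btheta,\bx\>/\sqrt d$ has the law of $T$.

A sequence of random variables is \emph{tame} if it is bounded in $L^q$ for every $q<\infty$. By H\"older's inequality, a tame sequence times a sequence bounded in $L^q$ is bounded in $L^{q'}$ for all $q'<q$. We often use that a sequence which is $\oP$ and bounded in some $L^q$, $q>1$, tends to zero in $L^1$.

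\section{Main results}\label{sec:main}

The following assumptions, with alternative (G) in the third one, are those of \cite{MM22}.

\begin{assumption}\label{ass:act}
The function $\sigma$ is weakly differentiable, and $|\sigma(u)|,|\sigma'(u)|\le c_0e^{c_1|u|}$ for constants $c_0,c_1$. For a standard Gaussian $G$, the numbers
\[
\mu_0=\E\,\sigma(G),\qquad\mu_1=\E[G\sigma(G)],\qquad\mu_\star^2=\E[\sigma(G)^2]-\mu_0^2-\mu_1^2
\]
are nonzero. We set $\zeta=\mu_1/\mu_\star$ and $\olambda=\lambda/\mu_\star^2$.
\end{assumption}

\begin{assumption}\label{ass:prop}
$N/d\to\psi_1\in(0,\infty)$ and $n/d\to\psi_2\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{ass:target}
The covariates, the weights, the noise and $f_d$ are independent. The $\eps_i$ are i.i.d.\ from a fixed law with mean zero, variance $\tau^2$ and finite fourth moment. The target is
\[
f_d(\bx)=\beta_{d,0}+\<\bbeta_{d,1},\bx\>+f_d^\NL(\bx),
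\]
with deterministic coefficients such that $\beta_{d,0}^2\to F_0^2$ and $\|\bbeta_{d,1}\|_2^2\to F_1^2$. The (jointly measurable) process $f_d^\NL$ satisfies one of the following.
\begin{itemize}
\item[{\rm(G)}] It is a centered Gaussian process with covariance $\Sigma_d(\<\bx,\bx'\>/d)$, where $\E[\Sigma_d(T/\sqrt d)]=0$, $\E[T\,\Sigma_d(T/\sqrt d)]=0$ and $\Sigma_d(1)\to F_\star^2$.
\item[{\rm(M)}] It is deterministic or random, and almost surely orthogonal to the affine functions. Moreover $\|f_d^\NL\|_{L^2}^2\to F_\star^2$ in probability, and $\E[f_d^\NL(\bx)^4]\le C$.
\end{itemize}
\end{assumption}

\begin{definition}[The formula of Mei and Montanari]\label{def:formula}
Let $\nu_1,\nu_2$ be the analytic maps of the upper half-plane $\C_+$ into itself that solve
\begin{equation}\label{eq:nu}
\nu_1=\psi_1\Big(-\xi-\nu_2-\frac{\zeta^2\nu_2}{1-\zeta^2\nu_1\nu_2}\Big)^{-1},\qquad
\nu_2=\psi_2\Big(-\xi-\nu_1-\frac{\zeta^2\nu_1}{1-\zeta^2\nu_1\nu_2}\Big)^{-1}
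\end{equation}
at every $\xi\in\C_+$, and that for large $\Im\xi$ form the unique solution with $|\nu_j|\le\psi_j/\Im\xi$. Put $u=(\psi_1\psi_2\olambda)^{1/2}$, $\chi=\nu_1(\ii u)\nu_2(\ii u)$, and
\begin{align*}
\cuE_0={}&-\chi^5\zeta^6+3\chi^4\zeta^4+(\psi_1\psi_2-\psi_2-\psi_1+1)\chi^3\zeta^6-2\chi^3\zeta^4-3\chi^3\zeta^2\\
&+(\psi_1+\psi_2-3\psi_1\psi_2+1)\chi^2\zeta^4+2\chi^2\zeta^2+\chi^2+3\psi_1\psi_2\chi\zeta^2-\psi_1\psi_2,\\
\cuE_1={}&\psi_2\chi^3\zeta^4-\psi_2\chi^2\zeta^2+\psi_1\psi_2\chi\zeta^2-\psi_1\psi_2,\\
\cuE_2={}&\chi^5\zeta^6-3\chi^4\zeta^4+(\psi_1-1)\chi^3\zeta^6+2\chi^3\zeta^4+3\chi^3\zeta^2-(\psi_1+1)\chi^2\zeta^4-2\chi^2\zeta^2-\chi^2 .
\end{align*}
Finally, $\cuB=\cuE_1/\cuE_0$ and $\cuV=\cuE_2/\cuE_0$. Both are functions of $(\zeta,\psi_1,\psi_2,\olambda)$.
\end{definition}

\subsection{Statement of main result}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:act}, \ref{ass:prop} and \ref{ass:target}, for every $\lambda>0$,
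\begin{equation}\label{eq:main}
\lim_{d\to\infty}\E\,\Big|R_\RF(\lambda)-\big[F_1^2\,\cuB+(\tau^2+F_\star^2)\,\cuV+F_\star^2\big]\Big|=0 .
\end{equation}
\end{theorem}

\begin{remark}
Case (G) is \cite[Theorem 2]{MM22}. A remark after that theorem suggests, on numerical evidence, that it extends to deterministic nonlinear targets and holds locally uniformly in $\lambda$. Case (M) gives the first extension under a fourth moment bound. Remark \ref{rmk:uniform} gives the second on $(0,\infty)$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Dividing $\sigma$ by $\mu_\star$ and $\lambda$ by $\mu_\star^2$ does not change the fitted function. We therefore assume from now on that
\[
\mu_\star=1,\qquad\mu_1=\zeta,\qquad\lambda=\olambda .
\]
Condition (G) implies (M), by Lemma \ref{lem:GM}, so we also assume (M). In particular $\E y_1^4\le C$. Define
\[
\bU=\E_\bx[\bz\bz^\sT],\qquad\bV=\E_\bx[y\bz],\qquad
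\cL(\ba)=\E_\bx[(y-\<\ba,\bz\>)^2]=\cL(\bzero)-2\<\bV,\ba\>+\<\ba,\bU\ba\>,
\]
so that $R_\RF(\lambda)=\cL(\hba)-\tau^2$. Let $\kappa>0$ be the solution of
\begin{equation}\label{eq:kappa}
\frac\ell\kappa+\frac1n\Tr\big[\bU(\bU+\kappa\id)^{-1}\big]=1 .
\end{equation}
It exists and is unique, since the left side decreases strictly from $\infty$ to $0$. Put
\[
\bP=\bU(\bU+\kappa\id)^{-1},\qquad\gamma=\frac1n\Tr\bP^2,\qquad\ba_\star=(\bU+\kappa\id)^{-1}\bV .
\]
All these objects depend only on $(\bTheta,f_d)$. Since $\bzero\preceq\bP\preceq\id$, $\kappa\bP\preceq\bU$ and $\Tr\bU=N\,\E[\sigma(T)^2]\le Cn$, Eq.~\eqref{eq:kappa} gives
\begin{equation}\label{eq:kappabounds}
\ell\le\kappa\le\ell+\frac1n\Tr\bU\le C,\qquad1-\gamma\ge\frac\ell\kappa\ge\frac1C .
\end{equation}

The first proposition eliminates the training samples, and the second eliminates the weights.

\begin{proposition}[Samples]\label{prop:samples}
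We have $\E\,\big|(1-\gamma)\cL(\hba)-\cL(\ba_\star)\big|\to0$.
\end{proposition}

\begin{proposition}[Weights]\label{prop:weights}
Let $h(p)=p+\zeta^2p/(1+\zeta^2p)$. For $s>0$, let $p(s)$ be the unique positive solution of $sp+h(p)=\psi_1$. Then, for each fixed $s>0$, in probability,
\begin{align*}
p_d(s)&\equiv\frac1d\Tr(\bU+s\id)^{-1}\ \longrightarrow\ p(s),\\
\Phi_d(s)&\equiv\min_{\ba}\big\{\cL(\ba)+s\|\ba\|_2^2\big\}\ \longrightarrow\ \Phi(s)\equiv\tau^2+F_\star^2+\frac{F_1^2}{1+\zeta^2p(s)} .
\end{align*}
\end{proposition}

We defer their proofs and deduce the theorem.

\medskip
\noindent{\bf Step 1. The limit of $\kappa$.}
The system \eqref{eq:nu} is invariant under $(\xi,\nu_1,\nu_2)\mapsto(-\bar\xi,-\bar\nu_1,-\bar\nu_2)$. Hence $\nu_j(\xi)=-\overline{\nu_j(-\bar\xi)}$, by uniqueness for large $\Im\xi$ and by analyticity on all of $\C_+$. So $\nu_j(\ii u)=\ii r_j$ with $r_j>0$, and \eqref{eq:nu} becomes
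\begin{equation}\label{eq:real}
ur_1+h(p_\star)=\psi_1,\qquad ur_2+h(p_\star)=\psi_2,\qquad p_\star\equiv r_1r_2=-\chi .
\end{equation}
(Equivalently, $-\chi$ is the unique $p>0$ with $h(p)<\min(\psi_1,\psi_2)$ and $(\psi_1-h(p))(\psi_2-h(p))=u^2p$. This is all we use about $\chi$.)

Let $\kappa_\star=u/r_2$. The first equation in \eqref{eq:real} says that $p(\kappa_\star)=p_\star$. Since $\ell\to u^2/\psi_2$ and
\[
\frac1d\Tr\big[\bU(\bU+s\id)^{-1}\big]=\frac Nd-sp_d(s)\to h(p(s)),
\]
the left side of \eqref{eq:kappa}, evaluated at a fixed $s$, converges in probability to $[u^2/s+h(p(s))]/\psi_2$. This function is strictly decreasing, and it equals $1$ at $\kappa_\star$ by the second equation in \eqref{eq:real}. Therefore $\kappa\to\kappa_\star$ in probability.

\medskip
\noindent{\bf Step 2. The limits of $\gamma$ and $\cL(\ba_\star)$.}
From $\bP=\id-\kappa(\bU+\kappa\id)^{-1}$ and $\Phi_d(s)=\cL(\bzero)-\<\bV,(\bU+s\id)^{-1}\bV\>$ we get
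\[
\frac nd\,\gamma=\frac Nd-2\kappa p_d(\kappa)-\kappa^2p_d'(\kappa),\qquad\cL(\ba_\star)=\Phi_d(\kappa)-\kappa\Phi_d'(\kappa).
\]
The functions $p_d$ and $-\Phi_d$ are nonincreasing and convex. When $|\kappa-\kappa_\star|\le\delta<\kappa_\star/2$, their values at $\kappa$ lie between those at $\kappa_\star\pm\delta$. Their derivatives at $\kappa$ lie between the difference quotients over $[\kappa_\star-2\delta,\kappa_\star-\delta]$ and $[\kappa_\star+\delta,\kappa_\star+2\delta]$. The limits $p$ and $\Phi$ are smooth. Letting $d\to\infty$ and then $\delta\to0$, we may thus replace $(p_d,\Phi_d,\kappa)$ by $(p,\Phi,\kappa_\star)$ in the last display, up to $\oP$.

Abbreviate $p=p_\star$, $t=\zeta^2p$, $b=t/(1+t)$ and $h=h(p)=p+b$. Then $\kappa_\star p=\psi_1-h$ and $p\,h'(p)=h-b^2$, so implicit differentiation gives
\[
p'(\kappa_\star)=-\frac{p}{\kappa_\star+h'(p)}=-\frac{p^2}{J},\qquad J\equiv\psi_1-b^2>0 .
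\]
Hence $\gamma\to\gamma_\star$ and $\cL(\ba_\star)\to\tau^2+F_\star^2+\alpha F_1^2$ in probability, where
\begin{align*}
\psi_2\gamma_\star&=\psi_1-2(\psi_1-h)+\frac{(\psi_1-h)^2}{J}=\frac{\psi_1b^2+h(h-2b^2)}{J},\\
\alpha&=\frac1{1+t}-\frac{(\psi_1-h)\,b}{(1+t)J}=\frac{\psi_1+pt}{(1+t)^2J}.
\end{align*}
By \eqref{eq:kappabounds} we have $\gamma_\star<1$ and $\cL(\ba_\star)/(1-\gamma)\le C\cL(\bzero)$, and $\E[\cL(\bzero)^2]\le\E y_1^4\le C$. So $\cL(\ba_\star)/(1-\gamma)$ converges in $L^1$, and Proposition \ref{prop:samples} yields
\begin{equation}\label{eq:limit}
R_\RF(\lambda)\ \longrightarrow\ F_1^2\,\frac{\alpha}{1-\gamma_\star}+(\tau^2+F_\star^2)\,\frac{\gamma_\star}{1-\gamma_\star}+F_\star^2\qquad\text{in }L^1 .
\end{equation}

\medskip
\noindent{\bf Step 3. Comparison with Definition \ref{def:formula}.}
Let $S=-\psi_2(1+t)^3J\neq0$, and note that
\[
(1+t)^3h(h-2b^2)=\big[p(1+t)+t\big]\big[p(1+t)^2+t-t^2\big]=p^2(1+t)^3+2pt(1+t)+t^2-t^3 .
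\]
Substituting $\chi=-p$ and $\chi\zeta^2=-t$ in Definition \ref{def:formula} gives
\begin{align*}
\cuE_1&=-\psi_2(1+t)(\psi_1+pt)=S\alpha,\\
\cuE_2&=-\big[\psi_1t^2(1+t)+p^2(1+t)^3+2pt(1+t)+t^2-t^3\big]=S\gamma_\star,\\
\cuE_0+\cuE_2&=-\psi_2\big[\psi_1(1+t)^3-t^2(1+t)\big]=S .
\end{align*}
Thus $\cuB=\alpha/(1-\gamma_\star)$ and $\cuV=\gamma_\star/(1-\gamma_\star)$, and \eqref{eq:limit} is the claim \eqref{eq:main}.\qed

\section{Proof of Proposition \ref{prop:samples}}\label{sec:samples}

Let $\bbm=\E_\bx\bz$ and $\|\ba\|_\bU^2=\<\ba,(\bU+\id)\ba\>$. Define
\[
\bG=\Big(\frac1n\sum_{i=1}^n\bz_i\bz_i^\sT+\ell\,\id\Big)^{-1},\qquad\text{so that}\qquad\hba=\frac1n\,\bG\sum_{i=1}^ny_i\bz_i .
\]
Let $\bG_-$ and $\hba_-$ be given by the same formulas with the term $i=1$ omitted and the factor $1/n$ kept. By Appendix \ref{sec:bg-sphere}, $\sigma(T)$ and $\sigma'(T)$ are tame, and hence so is $\|\bz_1\|_2^2/n$. By Appendix \ref{sec:bg-weights}, $K$ is tame.

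\subsection{Preliminaries: moment bounds}

\begin{lemma}\label{lem:poincare}
For every fixed $\bTheta$, $\ba\in\R^N$ and $\bA\in\R^{N\times N}$,
\[
\E_\bx\<\ba,\bz-\bbm\>^4\le CK^4\|\ba\|_2^4,\qquad\Var_\bx\<\bz,\bA\bz\>\le CK^2\|\bA\|_\op^2\,N^{3/2}.
\]
\end{lemma}

\begin{proof}
Write $\sigma_j'=\sigma'(\<\btheta_j,\bx\>/\sqrt d)$. The Jacobian of $\bx\mapsto\bz$ is ${\rm diag}(\sigma_j')\,\bTheta/\sqrt d$. Let $\|\ba\|_2=1$ and $F=\<\ba,\bz-\bbm\>$. Then $\|\nabla F\|_2^2\le K^2\sum_ja_j^2(\sigma_j')^2$, so $\E_\bx\|\nabla F\|_2^4\le CK^4$ by Jensen's inequality. The Poincar\'e inequality \eqref{eq:poincare}, applied to $F$ and to $F^2$, gives $\E_\bx F^2\le CK^2$ and
\[
\E_\bx F^4\le(\E_\bx F^2)^2+8\,\E_\bx\big[F^2\|\nabla F\|_2^2\big]\le CK^4+CK^2(\E_\bx F^4)^{1/2}.
\]
As $F$ is bounded on the sphere, the first claim follows. For the second, note that
\[
\|\nabla\<\bz,\bA\bz\>\|_2^2\le4K^2\|\bA\|_\op^2\,\|\bz\|_2^2\,\max_j(\sigma_j')^2 .
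\]
Now use \eqref{eq:poincare} and Cauchy--Schwarz, with $\E_\bx\|\bz\|_2^4\le CN^2$ and $\E_\bx\max_j(\sigma_j')^4\le CN$.
\end{proof}

\begin{lemma}\label{lem:dom}
There is a tame $L$ such that $\|\ba\|_\bU^2\le L\<\ba,\bG_-^{-1}\ba\>\le L\<\ba,\bG^{-1}\ba\>$ for all $\ba\in\R^N$.
\end{lemma}

\begin{proof}
Let $\bar\bz$ be the average of $\bz_2,\dots,\bz_n$. By Lemma \ref{lem:poincare},
\[
\|\ba\|_\bU^2=\<\ba,\bbm\>^2+\Var_\bx\<\ba,\bz\>+\|\ba\|_2^2\le2\<\ba,\bar\bz\>^2+\big(2\|\bar\bz-\bbm\|_2^2+CK^2+1\big)\|\ba\|_2^2 .
\]
Both $\<\ba,\bar\bz\>^2/2$ and $\ell\|\ba\|_2^2$ are at most $\<\ba,\bG_-^{-1}\ba\>$, so we can take $L=4+(2\|\bar\bz-\bbm\|_2^2+CK^2+1)/\ell$. Given $\bTheta$, each coordinate of $\bar\bz-\bbm$ is an average of $n-1$ centered i.i.d.\ variables. The Marcinkiewicz--Zygmund inequality gives $\E|\bar z_j-m_j|^{2q}\le C_qn^{-q}$ for $q\ge1$. By Minkowski's inequality, $\|\bar\bz-\bbm\|_2^2$ is tame.
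\end{proof}

\subsection{Leave-one-out argument}

Set
\[
\bg_i=\frac1n\bG\bz_i,\qquad\eta=\Big(1+\frac1n\<\bz_1,\bG_-\bz_1\>\Big)^{-1},\qquad e=y_1-\<\hba_-,\bz_1\> .
\]
The Sherman--Morrison formula and the identity $\bG^{-1}(\hba-\hba_-)=e\bz_1/n$ give
\begin{gather}
\bg_1=\frac\eta n\,\bG_-\bz_1,\qquad\<\bz_1,\bg_1\>=1-\eta,\qquad\bG_--\bG=\frac n\eta\,\bg_1\bg_1^\sT,\label{eq:SM1}\\
\hba=\hba_-+e\,\bg_1,\qquad y_1-\<\hba,\bz_1\>=\eta\,e .\label{eq:SM2}
\end{gather}
Since $1\le1/\eta\le1+\|\bz_1\|_2^2/(n\ell)$, the variable $1/\eta$ is tame. By Lemma \ref{lem:dom},
\begin{equation}\label{eq:g}
\|\bg_1\|_\bU^2\le L\<\bg_1,\bG^{-1}\bg_1\>=L(1-\eta)/n\le L/n .
\end{equation}
In particular $\<\bz_1,\bP^k\bg_1\>$ is tame for every $k\ge0$.

\begin{lemma}\label{lem:lev}
We have $\eta=\ell/\kappa+\oP$ and $\<\bz_1,\bP\bg_1\>=\gamma+\oP$.
\end{lemma}

\begin{proof}
For $k=0,1,2$ let $t_k=n^{-1}\Tr(\bU\bP^k\bG)$ and $s_k=n^{-1}\Tr(\bP^k\bG)$. They lie in $[0,C]$, because $\bzero\preceq\bU\bP^k\preceq\bU$, $\bzero\preceq\bP^k\preceq\id$ and $\bzero\preceq\bG\preceq\id/\ell$. The matrix $\bP^k\bG_-$ has norm at most $1/\ell$ and does not involve $\bx_1$. By Lemma \ref{lem:poincare}, and then by \eqref{eq:SM1} and \eqref{eq:g},
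\[
\frac1n\<\bz_1,\bP^k\bG_-\bz_1\>=\frac1n\Tr(\bU\bP^k\bG_-)+\oP=t_k+\frac1\eta\<\bg_1,\bU\bP^k\bg_1\>+\oP=t_k+\oP .
\]
With $\bar\eta=1/(1+t_0)$, it follows that
\begin{equation}\label{eq:lev}
\eta=\bar\eta+\oP,\qquad\<\bz_1,\bP^k\bg_1\>=\bar\eta\,t_k+\oP .
\end{equation}
The last error is tame, so it tends to zero in $L^1$. The quantity $\bar\eta\,t_k$ is symmetric in the samples, so the same relation holds for every index $i$ with the same $L^1$ error. We average over $i$, using $\sum_i\bg_i\bz_i^\sT=\id-\ell\bG$, and obtain
\[
\frac1n\Tr\bP^k-\ell s_k=\bar\eta\,t_k+\oP .
\]
For $k=1,2$, the identity $(\bU+\kappa\id)\bP=\bU$ gives $t_k=t_{k-1}-\kappa s_k$, and hence
\begin{equation}\label{eq:rec}
\frac1n\Tr\bP^k=\bar\eta\,t_{k-1}-\Big(\bar\eta-\frac\ell\kappa\Big)\kappa s_k+\oP .
\end{equation}
Take $k=1$. The left side is $1-\ell/\kappa$ by \eqref{eq:kappa}, and $\bar\eta\,t_0=1-\bar\eta$. So $(\bar\eta-\ell/\kappa)(1+\kappa s_1)=\oP$, and $s_1\ge0$ forces $\bar\eta=\ell/\kappa+\oP$. The case $k=2$ of \eqref{eq:rec} now reads $\gamma=\bar\eta\,t_1+\oP$. Both claims follow from \eqref{eq:lev}.
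\end{proof}

\subsection{The key step: testing the normal equations}

Define the test vector
\begin{equation}\label{eq:w}
\bw(\ba)=\bP(\ba+\ba_\star)-2\ba_\star .
\end{equation}
It satisfies $(\bU+\kappa\id)\bw(\ba)=\bU(\ba+\ba_\star)-2\bV$. Therefore, for every $\ba$,
\begin{equation}\label{eq:key}
\big\<\bw(\ba),(\bU+\kappa\id)\ba-\bV\big\>=\big\<\bU(\ba+\ba_\star)-2\bV,\ \ba-\ba_\star\big\>=\cL(\ba)-\cL(\ba_\star).
\end{equation}
Define also
\[
D(\ba)=(1-\gamma)\cL(\ba)-\cL(\ba_\star),\qquad\phi(\ba)=\max\{-1,\min\{D(\ba),1\}\},\qquad\omega=\<\bw(\hba_-),\bz_1\> .
\]

\medskip
\noindent{\bf Step 1. Moments and stability.}
The minimum value in \eqref{eq:ridge} is $Y-\<\hba,\bG^{-1}\hba\>\ge0$, where $Y=n^{-1}\sum_iy_i^2$. Lemma \ref{lem:dom} therefore gives $\|\hba\|_\bU^2\le LY$, and likewise $\|\hba_-\|_\bU^2\le LY$. From $\Phi_d(\kappa)\ge0$ and $\kappa\ge\ell$ we get $\|\ba_\star\|_\bU^2\le C\cL(\bzero)$. Since $Y$ and $\cL(\bzero)$ have bounded second moments,
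\[
M\equiv\cL(\bzero)^{1/2}+\|\hba\|_\bU+\|\hba_-\|_\bU+\|\ba_\star\|_\bU
\]
is bounded in $L^q$ for every $q<4$. The matrix $\bP$ is a contraction for $\|\cdot\|_\bU$, so $\bw(\hba)$ and $\bw(\hba_-)$ have $\bU$-norm at most $3M$.

By Lemma \ref{lem:poincare} and $|\<\ba,\bbm\>|\le\|\ba\|_\bU$, we have $(\E_\bx\<\ba,\bz\>^4)^{1/4}\le(1+CK)\|\ba\|_\bU$. We apply this, conditionally on everything but the first sample, to $\ba=\hba_-$ and to $\ba=\bw(\hba_-)$. It shows that $e$ and $\omega$ are bounded in $L^3$.

Now \eqref{eq:SM2} and \eqref{eq:g} give $\|\hba-\hba_-\|_\bU\le|e|\sqrt{L/n}=\oP$. The maps $\cL^{1/2}$ and $\bw$ are $1$-Lipschitz for $\|\cdot\|_\bU$, and $M$ is bounded in probability. Hence
\begin{equation}\label{eq:stable}
D(\hba)-D(\hba_-),\qquad\phi(\hba)-\phi(\hba_-),\qquad\<\bw(\hba),\hba\>-\<\bw(\hba_-),\hba_-\>\qquad\text{are all }\oP .
\end{equation}

\medskip
\noindent{\bf Step 2. The identity.}
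Take the inner product of the normal equations
\[
\ell\,\hba=\frac1n\sum_{i=1}^n\big(y_i-\<\hba,\bz_i\>\big)\bz_i
\]
with $(\kappa/\ell)\,\phi(\hba)\,\bw(\hba)$. This vector is symmetric in the samples, so the $n$ terms on the right have the same expectation. By \eqref{eq:SM2}, the first residual is $\eta e$, and $\bw(\hba)=\bw(\hba_-)+e\bP\bg_1$. We obtain the exact identity
\[
\E\big[\phi(\hba)\,\kappa\<\bw(\hba),\hba\>\big]=\E\Big[\phi(\hba)\,\frac{\kappa\eta}{\ell}\,\big(e\,\omega+e^2\<\bz_1,\bP\bg_1\>\big)\Big].
\]
Replace $\hba$ by $\hba_-$, $\kappa\eta/\ell$ by $1$, and $\<\bz_1,\bP\bg_1\>$ by $\gamma$. By \eqref{eq:stable} and Lemma \ref{lem:lev}, each integrand changes by $\oP$. Before and after the change, each is at most a tame multiple of $M^2+e^2+\omega^2$ in absolute value, and is therefore bounded in $L^{5/4}$. Consequently
\begin{equation}\label{eq:replaced}
\E\Big[\phi(\hba_-)\big(\kappa\<\bw(\hba_-),\hba_-\>-e\,\omega-\gamma e^2\big)\Big]\to0 .
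\end{equation}

\medskip
\noindent{\bf Step 3. Conclusion.}
In \eqref{eq:replaced} only $e$ and $\omega$ involve the first sample. Integrating it out turns $e\,\omega$ into $\<\bw(\hba_-),\bV-\bU\hba_-\>$ and $e^2$ into $\cL(\hba_-)$. By \eqref{eq:key}, the factor multiplying $\phi(\hba_-)$ becomes exactly $D(\hba_-)$. Thus
\[
\E\min\big\{D(\hba_-)^2,|D(\hba_-)|\big\}=\E\big[\phi(\hba_-)D(\hba_-)\big]\to0 .
\]
Together with \eqref{eq:stable}, this shows $D(\hba)=\oP$. Since $|D(\hba)|\le M^2$ is bounded in $L^{3/2}$, we conclude that $\E|D(\hba)|\to0$.\qed

\begin{remark}\label{rmk:uniform}
Let $\lambda$ range over $[\lambda_0,\lambda_1]\subset(0,\infty)$. The variable $L$ constructed for $\lambda_0$ works on the whole interval. We have $\partial_\ell\hba=-\bG\hba$ and $\|\bG\hba\|_\bU^2\le L\<\hba,\bG\hba\>\le LY/\ell^2$. Hence
\[
|\partial_\ell\cL(\hba)|\le2\cL(\hba)^{1/2}\|\bG\hba\|_\bU\le C\big(\cL(\bzero)+LY\big).
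\]
So $R_\RF$ has a Lipschitz constant on $[\lambda_0,\lambda_1]$ with bounded expectation, and its limit is Lipschitz too. Applying Theorem \ref{thm:main} on a fine finite grid shows that \eqref{eq:main} holds with $\sup_{\lambda\in[\lambda_0,\lambda_1]}$ inside the expectation.
\end{remark}

\section{Proof of Proposition \ref{prop:weights}}\label{sec:weights}

Write $\sigma(t)=\mu_{0,d}+\mu_{1,d}\,t+\sigma_\perp(t)$, where $\mu_{0,d}=\E\,\sigma(T)$ and $\mu_{1,d}=\E[T\sigma(T)]$. Then $\E\,\sigma_\perp(T)=\E[T\sigma_\perp(T)]=0$. By Appendix \ref{sec:bg-sphere}, $\mu_{0,d}\to\mu_0$, $\mu_{1,d}\to\zeta$ and $\E[\sigma_\perp(T)^2]\to1$. Let $k_j(\bx)=\sigma_\perp(\<\btheta_j,\bx\>/\sqrt d)$. By Appendix \ref{sec:bg-harmonics}, $k_j$ is orthogonal to the affine functions, and
\begin{equation}\label{eq:small}
\E_{\btheta_j}\<k_j,g\>_{L^2}^2\le Cd^{-2}\|g\|_{L^2}^2\qquad\text{for every fixed }g\in L^2 .
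\end{equation}
Fix $s>0$, and let $p=p(s)$ and $\bW=(\bU+s\id)^{-1}$.

\medskip
\noindent{\bf Step 1. Traces.}
By orthogonality, $U_{ij}=\mu_{0,d}^2+\mu_{1,d}^2Q_{ij}+\<k_i,k_j\>_{L^2}$. The last term equals $\E[\sigma_\perp(T)^2]$ if $i=j$. If $i\ne j$, it has second moment at most $Cd^{-2}$, by \eqref{eq:small}. Also $\E\|\bQ\|_F^2=N+N(N-1)/d\le Cd$. Hence
\[
\bU=\mu_{0,d}^2\ones\ones^\sT+\zeta^2\bQ+\id+\bDelta,\qquad\E\|\bDelta\|_F^2=o(d).
\]
Let $\bW_0=(\zeta^2\bQ+(1+s)\id)^{-1}$. Dropping $\bDelta$ changes $\bW$ by at most $\|\bDelta\|_F/s^2$ in Frobenius norm. Then dropping $\mu_{0,d}^2\ones\ones^\sT$ changes it by a rank-one matrix of norm at most $1/s$. So $\|\bW-\bW_0\|_F/\sqrt d=\oP$. By Cauchy--Schwarz, $d^{-1}\Tr(\bW-\bW_0)$ and $d^{-1}\Tr[\bQ(\bW-\bW_0)]$ are $\oP$.

The Marchenko--Pastur law \eqref{eq:MP}, with $v=(1+s)/\zeta^2$, gives $d^{-1}\Tr\bW_0\to p$. Since $\zeta^2\bQ\bW_0=\id-(1+s)\bW_0$, we conclude that, in probability,
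\begin{equation}\label{eq:traces}
\frac1d\Tr\bW\to p,\qquad\frac{\zeta^2}{d}\Tr(\bQ\bW)\to\psi_1-(1+s)p=\frac{\zeta^2p}{1+\zeta^2p}.
\end{equation}
This proves the first claim of the proposition.

\medskip
\noindent{\bf Step 2. The intercept.}
For $g\in L^2$ let
\[
|g|_s^2=\min_\ba\big\{\|g-\<\ba,\bz\>\|_{L^2}^2+s\|\ba\|_2^2\big\},\qquad\text{so that}\qquad\Phi_d(s)=\tau^2+|f_d|_s^2 .
\]
The map $g\mapsto|g|_s$ is a seminorm, being the distance from $(g,\bzero)$ to a linear subspace of $L^2\oplus\R^N$. Given $\bx$, the coordinates of $\bz(\bx)$ are i.i.d.\ with mean $\mu_{0,d}\to\mu_0\ne0$ and bounded variance. The choice $\ba=\ones/(N\mu_{0,d})$ thus shows $\E|1|_s^2\le C/N$. Hence $|f_d|_s=|g|_s+\oP$ for $g=f_d-\beta_{d,0}$.

\medskip
\noindent{\bf Step 3. The centered target.}
Write $\bbeta=\bbeta_{d,1}$. For this $g$ we have $\|g\|_{L^2}^2\to F_1^2+F_\star^2$ in probability, and
\[
|g|_s^2=\|g\|_{L^2}^2-\<\bv,\bW\bv\>,\qquad\bv=\E_\bx[g(\bx)\bz]=\mu_{1,d}\,\bTheta\bbeta/\sqrt d+\br,\qquad\br=\big(\<k_j,g\>_{L^2}\big)_{j\le N}.
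\]
Since $g$ is independent of $\bTheta$, \eqref{eq:small} gives $\E\|\br\|_2^2\le CN/d^2\to0$. Therefore
\[
\<\bv,\bW\bv\>=\zeta^2\<\bbeta,\bB\bbeta\>+\oP,\qquad\bB\equiv\bTheta^\sT\bW\bTheta/d,\qquad\|\bB\|_\op\le K^2/s .
\]
For an orthogonal matrix $\bO$, the substitution $\bTheta\mapsto\bTheta\bO$ preserves the law of $\bTheta$, leaves $\bU$ unchanged, and turns $\bB$ into $\bO^\sT\bB\bO$. Taking $\bO$ uniformly random, we see that
\[
\<\bbeta,\bB\bbeta\>-\frac{\|\bbeta\|_2^2}{d}\Tr\bB\qquad\text{has the law of}\qquad\frac{\|\bbeta\|_2^2}{d}\big(\<\bx,\bB\bx\>-\Tr\bB\big),
\]
with $\bx$ uniform on $\Sph$ and independent of $\bB$. This is $\oP$, because $\Var_\bx\<\bx,\bB\bx\>\le8d\|\bB\|_\op^2$ by \eqref{eq:poincare}. Finally $\Tr\bB=\Tr(\bQ\bW)$, so \eqref{eq:traces} gives
\[
|g|_s^2\ \longrightarrow\ F_1^2+F_\star^2-F_1^2\,\frac{\zeta^2p}{1+\zeta^2p}=\Phi(s)-\tau^2
\]
in probability. With Step 2, this proves the second claim.\qed

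\appendix

\section{Technical background}\label{sec:background}

\subsection{The uniform measure on the sphere}\label{sec:bg-sphere}

We have $\E[\bx\bx^\sT]=\id$, and $T$ has density proportional to $(1-t^2/d)_+^{(d-3)/2}$. This function tends to $e^{-t^2/2}$ and is at most $e^{-t^2/4}$ for $d\ge6$. By dominated convergence, $\E\,\varphi(T)\to\E\,\varphi(G)$ for every measurable $\varphi$ of at most exponential growth.

The spectral gap of the Laplacian on $\Sph$ is $(d-1)/d$ \cite{AH12}. Hence every Lipschitz function $F$ on the sphere satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var_\bx F\le2\,\E_\bx\|\nabla F\|_2^2 .
\end{equation}
We bound the tangential gradient by the Euclidean one. Under Assumption \ref{ass:act}, $\sigma$ agrees almost everywhere with a locally Lipschitz function. Since $T$ has a density, we may work with that version, and the chain rule holds almost everywhere on the sphere.

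\subsection{The weight matrix}\label{sec:bg-weights}

The rows of $\bTheta$ are independent, centered, isotropic and uniformly sub-Gaussian. Therefore
\[
\Prob\big(\|\bTheta\|_\op>\sqrt N+C(\sqrt d+t)\big)\le2e^{-t^2}\qquad\text{for all }t\ge0
\]
\cite[Theorems 3.4.6 and 4.6.1]{Ver18}, so $K$ is tame. The Marchenko--Pastur law for vectors uniform on the sphere \cite{MP67} states that, for each $v>0$, in probability,
\begin{equation}\label{eq:MP}
\frac1d\Tr(\bQ+v\id_N)^{-1}\to m,\qquad\text{where $m$ is the positive solution of}\quad vm+\frac{m}{1+m}=\psi_1 .
\end{equation}

\subsection{Spherical harmonics}\label{sec:bg-harmonics}

The space $L^2(\Sph)$ is the orthogonal sum of the spaces of spherical harmonics of degrees $l\ge0$. Degrees $0$ and $1$ together form the affine functions. For $l\ge2$ the dimension is
\[
B(d,l)=\binom{d+l-2}{l}+\binom{d+l-3}{l-1}\ge\binom d2 .
\]
Suppose $\E[\varphi(T)^2]<\infty$, and let $\mathsf K$ be the integral operator with kernel $\varphi(\<\bx,\bx'\>/\sqrt d)$. By the Funk--Hecke formula \cite{AH12}, $\mathsf K$ acts on degree $l$ as a scalar $\varrho_l$, with $\varrho_0=\E\,\varphi(T)$ and $\varrho_1=\E[T\varphi(T)]/\sqrt d$. Its squared Hilbert--Schmidt norm is $\sum_lB(d,l)\varrho_l^2=\E[\varphi(T)^2]$. Consequently, if $\varrho_0=\varrho_1=0$, then $\mathsf K$ annihilates the affine functions, and
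\begin{equation}\label{eq:zonal}
\|\mathsf Kg\|_{L^2}^2\le\binom d2^{-1}\,\E[\varphi(T)^2]\,\|g\|_{L^2}^2\qquad\text{for all }g\in L^2 .
\end{equation}
The choice $\varphi=\sigma_\perp$ gives \eqref{eq:small}.

\begin{lemma}\label{lem:GM}
In Assumption \ref{ass:target}, condition {\rm(G)} implies condition {\rm(M)}.
\end{lemma}

\begin{proof}
Gaussianity gives $\E[f_d^\NL(\bx)^4]=3\Sigma_d(1)^2\le C$. The covariance operator of $f_d^\NL$ is $\mathsf K$ with $\varphi(t)=\Sigma_d(t/\sqrt d)$. So the coefficients of $f_d^\NL$ in an orthonormal basis of spherical harmonics are independent centered Gaussians, with variance $\varrho_l$ in degree $l$. By (G), $\varrho_0=\varrho_1=0$, which gives orthogonality to the affine functions. Finally, $\|f_d^\NL\|_{L^2}^2$ has mean $\sum_lB(d,l)\varrho_l=\Sigma_d(1)\to F_\star^2$ and variance $2\sum_lB(d,l)\varrho_l^2\le2\Sigma_d(1)^2/\binom d2\to0$.
\end{proof}

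\end{document}
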